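\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Maximal polygons in ellipses and an elementary proof of Bialy's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bialy's conjecture, first established by Fierobe: the values of Mather's beta function at any two distinct rotation numbers in $(0,1/2]$ determine an ellipse among ellipses. Stretching one polygon of maximal perimeter expresses the derivative of $\beta$ with respect to the eccentricity in terms of $\beta$ itself and the Joachimsthal constant. It follows that the quotient of the beta functions of two non-similar ellipses is strictly monotone. The same statement recovers an ellipse from its perimeter and one value of $\beta$.
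\end{abstract}

\section{Introduction}

Kac's problem \cite{Kac} of recovering a domain from its Laplace eigenvalues has a counterpart for billiards, in which the data are the lengths of the periodic orbits. In a smooth strictly convex planar domain $\Omega$ these orbits can be sorted by rotation number. For a reduced fraction $p/q\in(0,1/2]$, let $L_{p/q}$ be the length of the longest orbit which closes after $q$ reflections and $p$ turns, and set
\[
\beta_{\Omega}\left(\frac pq\right)=-\frac{L_{p/q}}{q}.
\]
This formula extends to a continuous convex function on $[0,1/2]$, which vanishes at $0$ and is negative elsewhere; see \cite{Siburg}. The extension is \textit{Mather's beta function}. It is unchanged by isometries, and $\beta_{c\Omega}=c\beta_{\Omega}$ for $c>0$.

An ellipse depends on two parameters, so two numbers extracted from $\beta$ should be enough to single it out among ellipses. Sorrentino \cite{Sorrentino} showed that two Taylor coefficients at $0$ suffice. Bialy \cite{Bialy} computed $\beta$ in terms of elliptic integrals, and proved that $\beta(1/2)$ and one other value at a rational rotation number also suffice. He asked whether any two rotation numbers would do. This question, known as Bialy's conjecture, was settled by Fierobe.

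\begin{theorem}[Fierobe {\cite[Theorem 1]{Fierobe}}]
\label{thm:bialy}
If the beta functions of two ellipses agree at two distinct points of $(0,1/2]$, then the ellipses are isometric.
\end{theorem}

The proof in \cite{Fierobe}, the only earlier one we know of, uses the analyticity of Bialy's formula and the implicit function theorem to construct a curve of ellipses along which one value of $\beta$ is constant. It differentiates the other value along this curve, by a variation formula for smooth families of parametrized invariant curves \cite{FKS}, and writes the result as a double integral of constant sign. The rotation number $1/2$ is handled separately.

The purpose of this paper is to give a simpler proof. We establish the theorem in the following scale-invariant form. Throughout, disks count as ellipses and segments do not.

\begin{theorem}
\label{thm:ratio}
If the ellipse $\mathscr E'$ has a larger eccentricity than the ellipse $\mathscr E$, then
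\[
\rho\in(0,1/2]\mapsto\frac{\beta_{\mathscr E'}(\rho)}{\beta_{\mathscr E}(\rho)}
\]
is strictly increasing.
\end{theorem}

Unlike injectivity, strict monotonicity of a continuous function can be checked on a dense set. So only rational $\rho<1/2$ need to be considered, and there $L=-\beta(\rho)$ is a maximum over polygons. For the ellipse of semi-major axis $1$ and eccentricity $e$, stretching a single maximal polygon gives
\[
e\,\partial_eL=L-2J,
\]
where $J$ is the Joachimsthal constant of that polygon. It remains to see that $L/J$ increases with $\rho$ in one fixed ellipse, which takes one inequality. Thus no invariant curve has to be followed from one ellipse to another. We use neither analyticity, nor the implicit function theorem, nor the variation formula of \cite{FKS}, and there is no case distinction.

Letting $\rho\to0$ in Theorem \ref{thm:ratio} gives the second rigidity result of \cite{Fierobe}. It was obtained there from a further computation and an inequality of Baranzini, Bialy and Sorrentino \cite{BBS}.

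\begin{corollary}[Fierobe {\cite[Theorem 2 and Corollary 1]{Fierobe}}]
\label{cor:perimeter}
Let $\mathscr E$ and $\mathscr E'$ be ellipses of equal perimeter, $\mathscr E'$ having the larger eccentricity. Then $\beta_{\mathscr E'}<\beta_{\mathscr E}$ on $(0,1/2]$. In particular, the perimeter and the value of $\beta$ at one point of $(0,1/2]$ determine an ellipse up to isometry.
\end{corollary}

\section{Acknowledgements}

Several ideas are borrowed. Bialy \cite{Bialy} carried a maximal polygon to another ellipse by a linear stretch to treat the case of $1/2$. Proposition \ref{prop:variation} is an infinitesimal version of this, using the standard rule for differentiating a maximum \cite{Danskin}. Lemma \ref{lemma:classical} is known. Its integral formula is in \cite[proof of Theorem 2.1]{Bialy}, and we adapt Bialy's computation of the invariant density, on which \cite{Fierobe} also relies. The arguments for the constancy of the perimeter and for the ordering of rotation numbers appear in \cite{AST} and \cite{CR} respectively. Lemma \ref{lemma:mean} is a case of Chebyshev's integral inequality, which is also the source of the sign in \cite{Fierobe}. Liu and Zhang \cite{LZ} likewise compare logarithmic derivatives to recover an ellipse from its first two Dirichlet eigenvalues.

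\section{First variation with respect to the eccentricity}

For $e\in[0,1)$ put $b=\sqrt{1-e^2}$, and let $\mathscr E_e$ be the ellipse parametrized by $\gamma(t)=(\cos t,b\sin t)$. Every ellipse is similar to exactly one $\mathscr E_e$. We write
\[
L(e,\rho)=-\beta_{\mathscr E_e}(\rho),
\qquad
h(t)=|\gamma'(t)|=\sqrt{1-e^2\cos^2t}\in[b,1].
\]
Since $\gamma(\psi+\delta)-\gamma(\psi-\delta)=2\sin\delta\,\gamma'(\psi)$, for $0<\delta<\pi$ the chord from $\gamma(\psi-\delta)$ to $\gamma(\psi+\delta)$ has length $2h(\psi)\sin\delta$ and unit direction $\gamma'(\psi)/h(\psi)$.

Let $\rho=p/q\in(0,1/2)$ be a reduced fraction. A \textit{polygon} of rotation number $\rho$ is a sequence $t_0,\dots,t_q$ with $t_q=t_0+2\pi p$ and $0\leq t_{i+1}-t_i\leq2\pi$. Its vertices are the points $\gamma(t_i)$, and we put $\psi_i=(t_{i+1}+t_i)/2$ and $\delta_i=(t_{i+1}-t_i)/2$. The periodic orbits are the critical points of the perimeter with all $\delta_i\in(0,\pi)$. By Birkhoff's theorem \cite{Birkhoff}, the maximal perimeter is attained at such an orbit. Hence
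\begin{equation}
\label{eq:max}
L(e,\rho)=\max_{(t_i)}\ \frac2q\sum_{i=0}^{q-1}h(\psi_i)\sin\delta_i .
\end{equation}
On the right-hand side, only the function $h$ depends on $e$.

For $J\in(0,1)$, define a weight and the corresponding mean value of $h^2$ by
\[
w_J=\frac{1}{h\sqrt{1-J^2h^2}},
\qquad
m_e(J)=\frac{\int_0^{2\pi}h^2w_J\,d\psi}{\int_0^{2\pi}w_J\,d\psi}.
\]
The next lemma is the classical integrability of the elliptic billiard, that is, the theorems of Joachimsthal and Poncelet. We prove it only to keep the paper self-contained.

\begin{lemma}[See \cite{Bialy}]
\label{lemma:classical}
For every periodic orbit in $\mathscr E_e$ of rotation number $p/q\in(0,1/2)$ there is $J\in(0,1)$, its Joachimsthal constant, such that
\begin{enumerate}
\item $\sin\delta_i=Jh(\psi_i)$ for all $i$;
\item the mean length of its chords is $2Jm_e(J)$.
\end{enumerate}
Of two such orbits with different rotation numbers, the one with the larger rotation number has the larger constant.
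\end{lemma}

\begin{proof}
Given $J\in(0,1)$, put $\delta(\psi)=\arcsin(Jh(\psi))$ and $t_\pm(\psi)=\psi\pm\delta(\psi)$. Let $\Gamma_J$ be the family of chords from $\gamma(t_-)$ to $\gamma(t_+)$, with directions $v=\gamma'(\psi)/h(\psi)$. From $\gamma'(t_\pm)=\gamma'(\psi)\cos\delta\pm\gamma''(\psi)\sin\delta$ and $h'\sin\delta=h\delta'\cos\delta$ we get
\[
\det(v,\gamma'(t_\pm))=\pm bJ,
\qquad
\langle v,\gamma'(t_\pm)\rangle=h\cos\delta\pm h'\sin\delta=\frac{t_\pm'}{w_J}.
\]
The squares of these two quantities add up to $h(t_\pm)^2>b^2J^2$. So $t_\pm'$ never vanishes, and it is positive because its mean is $1$. Therefore $t_\pm$ are increasing diffeomorphisms of $\R$, and
\begin{equation}
\label{eq:density}
\langle v,\gamma'(t_\pm)\rangle=\frac{t_\pm'}{w_J}=\sqrt{h(t_\pm)^2-b^2J^2}.
\end{equation}
Thus at each point of the ellipse one chord of $\Gamma_J$ arrives and one leaves, and their directions have equal tangential and opposite normal components. In other words, the billiard preserves $\Gamma_J$ and moves the vertices by $f_J=t_+\circ t_-^{-1}$. Let $\Theta(t)$ be a primitive of $(h(t)^2-b^2J^2)^{-1/2}$. By \eqref{eq:density}, both $\Theta\circ t_+$ and $\Theta\circ t_-$ have derivative $w_J$, so $f_J$ is a translation in the coordinate $\Theta$.

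Now take an orbit as in the statement. Since $2p<q$, two consecutive $t_i$ lie in the same interval $[k\pi,(k+1)\pi)$, $k\in\Z$. For their chord, $\delta_i<\pi/2$ and $|\cos\psi_i|\leq\cos\delta_i$. Hence $e|\cos\psi_i|<\cos\delta_i$, that is, $\sin\delta_i<h(\psi_i)$. So this chord, and with it the whole orbit, lies in $\Gamma_J$ for some $J\in(0,1)$. This proves 1.

As $f_J$ is a translation, all orbits in $\Gamma_J$ then close after $q$ steps and $p$ turns. They form a smooth curve of critical points of the perimeter, so they have the same mean chord length. Averaging over the initial vertex, this common value is the average of the length $2h\sin\delta=2Jh^2$ with respect to $d\Theta=w_J\,d\psi$. This proves 2.

Finally, the chord of $\Gamma_J$ leaving $\gamma(t)$ makes the angle $\arcsin(bJ/h(t))$ with $\gamma'(t)$. Hence $f_J(t)$ increases with $J$, and the rotation number of $f_J$ is a non-decreasing function of $J$. The last assertion follows.
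\end{proof}

\begin{proposition}
\label{prop:variation}
For rational $\rho\in(0,1/2)$, the function $L=L(\cdot,\rho)$ is locally Lipschitz on $[0,1)$. At every $e\in(0,1)$ where it is differentiable,
\[
e\,\partial_eL=L-2J,
\]
where $J$ is the Joachimsthal constant of an orbit realizing the maximum \eqref{eq:max}.
\end{proposition}

\begin{proof}
The Lipschitz property follows from \eqref{eq:max} and $|\partial_eh|\leq1/b$. Take an orbit $(t_i)$ which is maximal at $e$, and vary the eccentricity while keeping the $t_i$ fixed. The mean chord length of the resulting polygon is at most $L$, with equality at $e$, so the two functions have the same derivative there. Since $e\,\partial_eh=h-1/h$,
\[
e\,\partial_eL=\frac2q\sum_{i=0}^{q-1}\left(h(\psi_i)\sin\delta_i-\frac{\sin\delta_i}{h(\psi_i)}\right)=L-2J.\qedhere
\]
\end{proof}

\section{Proof of Bialy's conjecture -- Theorems \ref{thm:bialy} and \ref{thm:ratio}}

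\begin{lemma}
\label{lemma:mean}
For $e\in(0,1)$, the function $m_e$ is strictly increasing.
\end{lemma}

\begin{proof}
Let $0<J_0<J_1<1$ and $c=m_e(J_0)\in(0,1]$. Then $w_{J_1}=g(h^2)\,w_{J_0}$, where $g(x)=\sqrt{(1-J_0^2x)/(1-J_1^2x)}$ is strictly increasing on $[0,1]$. Since $\int_0^{2\pi}(h^2-c)\,w_{J_0}\,d\psi=0$ and $h$ is not constant,
\[
\int_0^{2\pi}(h^2-c)\,w_{J_1}\,d\psi
=\int_0^{2\pi}(h^2-c)\bigl(g(h^2)-g(c)\bigr)\,w_{J_0}\,d\psi>0.
\]
This says that $m_e(J_1)>c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Rescaling either ellipse multiplies the quotient by a positive constant. So it is enough to consider
\[
R(\rho)=\frac{L(e_1,\rho)}{L(e_0,\rho)},\qquad 0\leq e_0<e_1<1.
\]
Let $\rho_0<\rho_1$ be rational numbers in $(0,1/2)$. For each $e$, let $J_0$ and $J_1$ be the Joachimsthal constants of maximal orbits in $\mathscr E_e$ with these rotation numbers. By Lemma \ref{lemma:classical}, $J_0<J_1$ and $L(e,\rho_j)=2J_jm_e(J_j)$. Proposition \ref{prop:variation} and Lemma \ref{lemma:mean} give, for almost every $e$,
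\[
e\,\partial_e\log L(e,\rho_0)=1-\frac1{m_e(J_0)}
<1-\frac1{m_e(J_1)}=e\,\partial_e\log L(e,\rho_1).
\]
Both logarithms are Lipschitz on $[e_0,e_1]$. Dividing by $e$ and integrating over this interval, we obtain $R(\rho_0)<R(\rho_1)$.

So the continuous function $R$ is strictly increasing on a dense subset of $(0,1/2]$. It is therefore non-decreasing on $(0,1/2]$ and constant on no subinterval, hence strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bialy}]
The quotient of the two beta functions takes the value $1$ twice. By Theorem \ref{thm:ratio}, the ellipses have the same eccentricity. They are then similar, and the quotient is identically equal to the ratio of similarity, which must be $1$.
\end{proof}

\section{Proof of Corollary \ref{cor:perimeter}}

The number $-q\beta_{\mathscr E}(1/q)$ is the largest perimeter of a convex $q$-gon inscribed in $\mathscr E$, so it tends to the perimeter of $\mathscr E$ as $q\to\infty$. The same holds for $\mathscr E'$. Hence $\beta_{\mathscr E'}/\beta_{\mathscr E}$ tends to $1$ along the sequence $1/q$, and by Theorem \ref{thm:ratio} it exceeds $1$ on $(0,1/2]$. Both functions being negative, $\beta_{\mathscr E'}<\beta_{\mathscr E}$. The last assertion follows, since the perimeter and the eccentricity determine an ellipse up to isometry. \qed

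\end{document}
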